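\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cond}{cond}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Tight Bit Size Bounds for Rational Certificates\\ of Weighted Sums-of-Squares Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Davis and Papp bounded the bit size of rational certificates of weighted sums-of-squares (WSOS) polynomials in terms of the distance of the polynomial from the boundary of the WSOS cone. They left open how large the shortest certificate can be as a function of the input size. We answer this question for every fixed degree $2d\geq4$. For $n$-variate polynomials with $\tau$-bit integer coefficients in the interior of the cone, the worst-case bit size is $\tau2^{\Theta(n^{2d})}$, which is exponential in the number of coefficients. For a fixed, sufficiently large number of variables and growing degree it is $\tau2^{d^{\,n\pm\Oh(1)}}$. In particular, the doubly exponential form of the upper bound of Magron and Safey El Din cannot be improved. The results hold for explicit decompositions, Gram matrices and dual certificates. They cover ordinary sums of squares as well as Putinar certificates over the ball and the cube.
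\end{abstract}

\section{Introduction}

An integer polynomial in the interior of a cone of sums of squares (SOS) has a rational SOS decomposition, which can be obtained by rounding and projecting a numerical one \cite{PP}. The length of the shortest such certificate limits the efficiency of every exact certification method. Davis and Papp \cite{DP24} list its dependence on the number of variables $n$, the degree $2d$, and the distance from the boundary of the cone among the major open questions of the area.

For univariate polynomials with $\tau$-bit coefficients, the length is polynomial in $d$ and $\tau$ \cite{MSS,DP24}. In several variables it is polynomial in the input size and in $\log(1/\varepsilon)$, where $\varepsilon$ is the distance from the boundary \cite{DP24}, and a certificate can be computed in comparable time \cite{GMV}. Without $\varepsilon$, much less is known. Magron and Safey El Din first stated a bound singly exponential in $n$, and later corrected it to $\tau d^{d^{\Oh(n)}}$ \cite{MS}. The corrected bound comes from a general estimate for semidefinite programs \cite{PK}, and one could hope that the structure of SOS cones allows a much better one.

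The lower bounds we know of in the literature \cite{OD,RW,Hak} descend from Khachiyan's repeated squaring example (see \cite{PT}). They use specially designed equality constraints, spend at least one variable on each squaring, and give bit sizes at most singly exponential in $n$.

In this paper we show that the doubly exponential behavior is real, even without constraints. Let $\beta$ be the worst-case bit size of the shortest certificate of an interior polynomial. For $d\geq2$, $n\geq Cd$ and $\tau\geq Cd\log n$, we prove that
\[
(cn/d)^{2d}\;\leq\;\log(\beta/\tau)\;\leq\;(Cn/d)^{2d}
\]
with absolute constants $c,C>0$ (Theorem~\ref{thm:many}). For example, quartics require $\tau2^{\Theta(n^4)}$ bits. For fixed large $n$ and growing $d$, we prove that $\log(\beta/\tau)=d^{\,n\pm\Oh(1)}$ once $\tau$ exceeds a polynomial in $d$ (Theorem~\ref{thm:high}). The same estimates hold for the worst-case value of $\log(1/\varepsilon)$, and they extend to WSOS cones whose weights are positive at the origin.

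In Section~\ref{sec:general} we collect the upper bounds, which follow from known estimates. We then reduce the lower bounds to the construction of a moment problem that is infeasible but very nearly feasible. The reduction combines Liouville's inequality with Scheiderer's forms \cite{Sch}, which are sums of squares over $\R$ but not over $\mathbb{Q}$.

In Section~\ref{sec:many} we construct such a moment problem, in which $n$ variables perform $(cn/d)^{2d}$ consecutive squarings. All the squarings are packed into one matrix product, by a variant of Strassen's degeneration of matrix multiplication to independent scalar products \cite{Str}. (Arithmetic circuits were simulated by semidefinite programs, one small block at a time, in \cite{TV}.) In Section~\ref{sec:high} we treat large degrees by a different construction, on a union of rational curves. Its functionals are of the Cayley--Bacharach type used by Hilbert and Blekherman \cite{Ble}.

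\subsection{Preliminaries}

Throughout, $d\geq2$, logarithms are in base two, and all constants, including those in $\Oh(\cdot)$, are absolute. Norms of polynomials are norms of their coefficient vectors in the monomial basis. We write $U=\binom{n+2d}{n}$ and $N=\binom{n+d}{n}$.

\subsubsection{WSOS cones and positive functionals}

Let $w_1=1$ and $d_1=d$. Let $w_2,\dots,w_m$ be nonconstant integer polynomials in $n$ variables and $d_2,\dots,d_m$ nonnegative integers. We assume that
\[
w_i(0)>0,\qquad \deg w_i+2d_i\leq2d,\qquad m\leq n^2,
\]
and we put $R=2\max_i\|w_i\|_1$. The \emph{WSOS cone} $\Sigma$ consists of the polynomials $\sum_iw_i\sigma_i$, where $\sigma_i$ is a sum of squares of polynomials of degree at most $d_i$. The case $m=1$ is the ordinary SOS cone, and the usual descriptions of the unit ball and of $[-1,1]^n$ also qualify. Note that $w_i\geq1/2$ on $[-1/R,1/R]^n$.

We measure the distance of $f\in\Sigma$ from the boundary by
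\[
\varepsilon(f)=\max\{\varepsilon\mid f-\varepsilon e\in\Sigma\},\qquad e=\sum_{|\alpha|\leq d}x^{2\alpha}.
\]
It is positive exactly on the interior $\Sigma^\circ$.

A linear functional $L$ on the polynomials of degree at most $2d$, or on the forms of degree $2d$, is \emph{positive} if it is nonnegative on squares. By the Cauchy--Schwarz inequality, $L(q^2)=0$ then implies $L(qp)=0$ for every $p$ such that $L(p^2)$ is defined. In particular, a positive functional that vanishes on the squares of all monomials is zero. A polynomial $f$ is in the interior of the SOS cone if and only if $L(f)>0$ for every nonzero positive $L$.

\subsubsection{Certificates and their bit sizes}

Let $v_i$ be the vector of the $N_i$ monomials of degree at most $d_i$, and let $\nu=\sum_iN_i$. For a block diagonal matrix $S$ with blocks $S_i$, put $\Lambda^*(S)=\sum_iw_iv_i^\T S_iv_i$, and let $\Lambda$ be the adjoint of $\Lambda^*$. We consider three types of rational certificates of $f\in\Sigma$.
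\begin{enumerate}
\item An \emph{explicit decomposition} is an identity $f=\sum_iw_i\sum_j\lambda_{ij}p_{ij}^2$ with $\lambda_{ij}>0$ and $\deg p_{ij}\leq d_i$. It may have any number of terms.
\item A \emph{Gram certificate} is a matrix $S\succcurlyeq0$ with $\Lambda^*(S)=f$.
\item A \emph{dual certificate} \cite{DP22} is a vector $y$ with $\Lambda(y)\succ0$ and $\Lambda(H(y)^{-1}f)\succcurlyeq0$, where $H$ is the Hessian of $-\ln\det\Lambda(\cdot)$. By \cite[Theorem 2.2]{DP22}, it yields the Gram certificate
\begin{equation}\label{eq:dual}
S=\Lambda(y)^{-1}\Lambda\big(H(y)^{-1}f\big)\Lambda(y)^{-1}.
\end{equation}
\end{enumerate}
The \emph{bit size} of a certificate is the total binary length of its numerators and denominators.

\begin{definition}
For each type of certificate, consider the bit size of the shortest certificate of $f$, and as a fourth quantity consider $\log(1/\varepsilon(f))$. We denote by $\beta(\Sigma,\tau)$ the maximum of any one of these four quantities over all integer polynomials $f\in\Sigma^\circ$ with $\|f\|_\infty\leq2^\tau$.
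\end{definition}

Every statement about $\beta(\Sigma,\tau)$ below holds for all four choices.

\section{Bit sizes and the distance from the boundary}\label{sec:general}

\subsection{Upper bounds}

\begin{lemma}\label{lem:upper}
Let $f\in\Sigma^\circ$ be an integer polynomial with $\|f\|_\infty\leq2^\tau$, where $\tau\geq\log R$. Then the following hold:
\begin{enumerate}
\item A certificate of $f$ of any type and of bit size $b$ yields a Gram certificate of bit size $U^{\Oh(1)}(b+\tau)$.
\item The polynomial $f$ has certificates of all three types of bit size $U^{\Oh(1)}\max\{\tau,\log(1/\varepsilon(f))\}$.
\item We have $\log(1/\varepsilon(f))\leq\tau2^{\Oh(\min\{d^2N^2,\,U\log U\})}$. Consequently, the same bound holds for $\beta(\Sigma,\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. For an explicit decomposition, expand the squares. For a dual certificate, apply Cramer's rule to \eqref{eq:dual}. All matrices involved have order $U^{\Oh(1)}$.

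2. By \cite[Theorem 2.9]{DP24}, there is an integer dual certificate $y$ with
\[
\|y\|_\infty\leq\frac12+\Big\lceil\frac32\sqrt{U\cond(\mathbf M)}\,\|f\|_2\Big\rceil\frac{\nu}{k_1\varepsilon(f)}.
\]
Here $k_1=\min\{e^\T y\mid\Lambda(y)\succcurlyeq0,\ \|y\|_\infty=1\}$. The matrix $\mathbf M$ is $\sum_zv(z)v(z)^\T$, where $v$ is the vector of monomials of degree at most $2d$ and $z$ runs over any unisolvent set on which the weights are nonnegative. We have $k_1\geq1$, because the trace of a positive semidefinite moment matrix bounds its entries. The points $\alpha/(2dR)$ with $\alpha\in\mathbb N^n$ and $|\alpha|\leq2d$ give $\log\cond(\mathbf M)\leq U^{\Oh(1)}\tau$. Statement 1 now gives a Gram certificate, and its $LDL^\T$ factorization gives an explicit decomposition.

3. Consider the set of $(Z_1,\dots,Z_m,\varepsilon)$, with $Z_i\in\R^{N_i\times N_i}$ and $\varepsilon\geq0$, that satisfy $f=\varepsilon e+\sum_iw_i\|Z_iv_i\|^2$. Integration over $[-1/R,1/R]^n$ shows that this set is compact. It is defined by $U+1$ constraints of degree at most two in $\ell=1+\sum_iN_i^2$ unknowns, with integer coefficients of absolute value at most $2^\tau$. By \cite[Theorem 1]{JPT}, a nonzero extreme value of $\varepsilon$ on a connected component of such a set is at least
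\[
\big(2^{4+\ell/2}\max\{2^\tau,\,2\ell+2U+2\}\big)^{-\ell4^\ell}.
\]
For $i\geq2$ we have $N_i\leq dN/n$, so $U\leq\ell=\Oh(d^2N^2)$. This gives the first bound.

By \cite[Theorem 3.1]{PK}, a feasible system of $u$ linear inequalities with $\tau$-bit integer coefficients in a positive semidefinite matrix of order $\ell$ has a solution whose norm has logarithm at most $\tau\ell^{\Oh(u)}$. Apply this to the system $\Lambda^*(S)=\lambda f-e$, $S\succcurlyeq0$, $\lambda\geq0$. Every solution has $\lambda\geq1/\varepsilon(f)$, which gives the second bound.
\end{proof}

\subsection{Thin lists and long certificates}

\begin{definition}
A finite list of integer forms $q_i(x)$ of degree $d$ is \emph{$\delta$-thin} if the form $g=\sum_iq_i^2$ has the following properties:
\begin{enumerate}
\item[\rm(T1)] The only positive functional with $L(g)=0$ is $L=0$.
\item[\rm(T2)] Some positive functional satisfies $L(|x|^{2d})\geq1$ and $L(g)\leq\delta$.
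\end{enumerate}
The \emph{height} of the list is $\|g\|_\infty$.
\end{definition}

We can add variables to a thin list without changing $\delta$ or the height, by appending all monomials of degree $d$ that involve a new variable.

The form $g$ is close to the boundary of the SOS cone, but it has an obvious short certificate. Four more variables remove all short certificates.

\begin{proposition}\label{prop:transfer}
Suppose that there is a $\delta$-thin list in $n-4$ variables of height at most $2^{\tau-1}$, and that $\tau\geq C(d\log d+\log(nR))$ for a sufficiently large constant $C$. Then there is an integer polynomial $f$ with $\|f\|_\infty\leq2^\tau$ such that the following hold:
\begin{enumerate}
\item The polynomial $f$ is in the interior of the SOS cone, and hence in $\Sigma^\circ$.
\item We have $\varepsilon(f)\leq\delta$.
\item If $f$ has a Gram certificate of bit size $b$, then $\log(1/\delta)\leq\Oh(d^2b+d^3\log d)$.
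\end{enumerate}
\end{proposition}

\begin{proof}
We begin with an instance of Scheiderer's construction \cite{Sch}. The roots $\alpha$ of $\sum_{j\leq2d}s^j/j!$ are $2d$ distinct nonreal algebraic integers of modulus at most $2d$. By a theorem of Schur \cite{Schur}, their Galois group contains the alternating group, so it is doubly transitive. The form
\[
F=\prod_\alpha(y_1+\alpha y_2+\alpha^2y_3)
\]
has integer coefficients of size $2^{\Oh(d\log d)}$ and is a sum of two real squares. Fix a root $\alpha$. Then $F$ vanishes at the real point $\eta=(\alpha\bar\alpha,\,-\alpha-\bar\alpha,\,1)$.

A rational ternary form of degree at most $d$ that vanishes at $\eta$ is zero. Indeed, it vanishes at all the conjugate points $(\alpha'\alpha'',-\alpha'-\alpha'',1)$, where $\alpha'\neq\alpha''$ are roots. Each of the $2d$ lines of $F=0$ contains $2d-1>d$ of these points, so the form vanishes on all $2d$ lines.

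Let $y=(y_1,\dots,y_4)$, and let $h$ be the sum of the squares of the monomials of degree at most $d-2$ in $(x,y)$. Define
\[
f=g(x)+F(y_1,y_2,y_3)+h\cdot\big((R^2|x|^2-1)^2+(R^2|y|^2-1)^2\big).
\]
The assumption on $\tau$ gives $\|f\|_\infty\leq2^\tau$.

1. Let $L$ be positive with $L(f)=0$. Then $L(g)=0$, so $L(|x|^{2d})=0$ by (T1). Moreover, $L$ vanishes on all multiples of $R^2|x|^2-1$ and of $R^2|y|^2-1$ of degree at most $2d$. Therefore $L(|x|^{2i}|y|^{2j})=R^{2(d-i-j)}L(|x|^{2d})=0$ whenever $i+j\leq d$. Thus $L=0$.

2. Take $L$ from (T2) and scale it so that $L(|x|^{2d})=1$. For a form $p(x)$ of degree $j\leq2d$, put $L'(p)=R^{-j}L(|x|^{2d-j}p)$ if $j$ is even, and $L'(p)=0$ if $j$ is odd. Then $L'(1)=1$, and $L'$ vanishes on multiples of $R^2|x|^2-1$. It is positive: homogenizing the even and odd parts of $p$ separately expresses $L'(p^2)$ as $L(p_1^2)+L(|x|^2p_2^2)$. Now define
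\[
\tilde L(p)=\frac1{2\pi}\int_0^{2\pi}L'\big(p(\,\cdot\,,y(\phi))\big)\,d\phi,\qquad
y(\phi)=\frac1R\Big(\frac{\eta}{|\eta|}\cos\phi,\ \sin\phi\Big).
\]
This functional is positive, and $\tilde L(f)\leq R^{-2d}\delta$.

For every variable $z$ and every $p$ of degree less than $d$, we have $\tilde L(z^2p^2)\leq R^{-2}\tilde L(p^2)$. A monomial $\mu$ of $w_i$ is a product of two monomials of degree at most $d-d_i$. Hence the Cauchy--Schwarz inequality gives $|\tilde L(\mu p^2)|\leq R^{-\deg\mu}\tilde L(p^2)$ when $\deg p\leq d_i$. Since $w_i(0)\geq1$, we obtain
\begin{equation}\label{eq:weights}
\tilde L(w_ip^2)\geq\tfrac12\tilde L(p^2)\qquad(\deg p\leq d_i).
\end{equation}
So $\tilde L$ is nonnegative on $\Sigma$. As $\tilde L(e)\geq1$, it follows that $\varepsilon(f)\leq\delta$.

3. Factor the Gram certificate to obtain a rational decomposition $f=\sum_iw_i\sum_j\lambda_{ij}p_{ij}^2$. Let $p_{ij}^{\rm top}(y)$ be the homogeneous part of degree $d_i$ of $p_{ij}(0,y)$. Write $p_{ij}^{\rm top}\equiv a_{ij}+y_4b_{ij}$ modulo $|y|^2$, where $a_{ij}$ and $b_{ij}$ are rational forms in $y_1,y_2,y_3$. Set
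\[
\sigma=\sum_{i,j}\lambda_{ij}\big(a_{ij}(\eta)^2+|\eta|^2b_{ij}(\eta)^2\big).
\]

Suppose that $\sigma=0$. Then all $a_{ij}$ and $b_{ij}$ vanish at $\eta$, so they are zero. Hence the part of degree $2d$ of $f(0,y)$ is divisible by $|y|^2$. But that part is congruent modulo $|y|^2$ to $F$, which is nonzero and does not involve $y_4$. This contradiction shows that $\sigma>0$.

Next, $p_{ij}(x,y(\phi))$ is a trigonometric polynomial in $\phi$. Its Fourier coefficient of order $d_i$ does not depend on $x$ and equals $(2R)^{-d_i}p_{ij}^{\rm top}(\eta/|\eta|,-\sqrt{-1})$. By Parseval's identity and the positivity of $L'$,
\[
\tilde L(p_{ij}^2)\geq(2R|\eta|)^{-2d}\big(a_{ij}(\eta)^2+|\eta|^2b_{ij}(\eta)^2\big).
\]
Together with \eqref{eq:weights}, this gives $\sigma\leq2(2|\eta|)^{2d}\delta$.

Finally, $\sigma$ is a linear combination of the entries of the Gram certificate. Its coefficients lie in $\Z[\eta_1,\eta_2]$, and all their conjugates have modulus $2^{\Oh(d\log d)}$. Let $D\leq2^b$ be a common denominator of the entries. Then $D\sigma$ is a nonzero algebraic integer of degree at most $2d^2$, and its conjugates have modulus at most $2^{2b+\Oh(d\log d)}$. Its norm is a nonzero integer, so $\log(1/\sigma)\leq\Oh(d^2b+d^3\log d)$.
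\end{proof}

Combining this with Statement 1 of Lemma~\ref{lem:upper} gives the inequality that we use for both lower bounds.

\begin{corollary}\label{cor:transfer}
Under the assumptions of Proposition~\ref{prop:transfer}, $\log(1/\delta)\leq U^{\Oh(1)}(\beta(\Sigma,\tau)+\tau)$.
\end{corollary}

\section{Tight bounds for polynomials in many variables}\label{sec:many}

We construct a thin list in three steps. First we give a semidefinite system that forces one quantity to be tiny and positive. Then we rewrite the system using a single kind of equation. Finally we obtain these equations from the commutativity of polynomial multiplication.

\subsection{Repeated squaring inside one matrix product}

Fix an integer $k\geq2$, and let
\[
G=(\Z/2k\Z)^d,\qquad M=|G|,\qquad r=k^{2d}.
\]
Fix also an integer $T\geq4M$. An \emph{array} is a real $G\times G$ matrix. We denote by $E$ the array whose only nonzero entry is a $1$ at $(0,0)$. Write $a\in G$ as $(a',a'')$, where $a'$ consists of the first $\lfloor d/2\rfloor$ coordinates. The \emph{swap} is the involution
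\[
(\Gamma X)\big((a',a''),(b',b'')\big)=X\big((b',a''),(a',b'')\big).
\]
An \emph{elementary map} is either $\Gamma$ or a product $X\mapsto\Phi X\Psi$, where $\Phi$ and $\Psi$ are arrays with entries in $\{0,\pm1,1/T\}$. A \emph{simple map} is a sum of $\Oh(1)$ compositions of $\Oh(1)$ elementary maps. The adjoint of a simple map is simple.

\begin{lemma}\label{lem:simple}
For each fixed element of $GL_2(\Z)$, the induced change of the indices $(a,b)\in G\times G$ is a simple map. The maps $X\mapsto(\tr X)E$ and $X\mapsto X(0,0)I$ are also simple.
\end{lemma}

\begin{proof}
The group $GL_2(\Z)$ is generated by sign changes and the two shears. A sign change permutes rows or columns. We perform the shear $b\mapsto a+b$ in at most three rounds, each on a set $J$ of at most $\lfloor d/2\rfloor$ coordinates. Permute rows and columns so that the $a_i$ with $i\in J$ belong to $a''$ and the $b_i$ with $i\in J$ belong to $b'$. After a swap, all of them are coordinates of the row index, and the required additions are a permutation of the rows. Then undo the swap and the first permutations. The other shear is treated in the same way.

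A shear moves the diagonal into one column, which a product then sums. This gives the trace map, and the last map is its adjoint.
\end{proof}

Let $\Delta=\{0,\dots,k-1\}^d\subset G$. Number the positions in $\Delta\times\Delta$ lexicographically by $1,\dots,r$, and let $V_j$ be the entry of an array $V$ at position $j$. Define the shift $\cS$ by $(\cS V)_{j+1}=V_j$ for $j<r$, all other entries of $\cS V$ being zero. It is a sum of two products: one shifts within rows, and the other moves the end of each row to the start of the next. Define also
\[
(\cB_1V)(c,a)=V(2a-c,a),\qquad(\cB_2V)(c,a)=V(c-2a,c-a),\qquad(\cR X)(b,a)=X(a,a-b),
\]
and $\cA=\cS\cR$. All these maps are simple, and none of them increases the Frobenius norm.

\begin{lemma}\label{lem:fixed}
The equation $V=E/T+\cA\big((\cB_1V)^\T\cB_2V\big)$ has a solution $V^*$ with $\|V^*\|_F\leq2/T$ whose last entry $\theta=V^*_r$ satisfies $0<\theta\leq(2/T)^{2^{r-1}}$.
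\end{lemma}

\begin{proof}
After a change of the summation index, we have
\[
\cR\big((\cB_1V)^\T\cB_2V\big)(b,a)=\sum_{c\in G}V(b-c,a)\,V(b+c,a+c).
\]
Let $V$ be supported on $\Delta\times\Delta$, and let $(b,a)$ be position $j$. The term with $c=0$ is $V_j^2$. In any other nonzero term, $b-c$ and $b+c$ are elements of $\Delta$ different from $b$. Their sum is congruent to $2b$ modulo $2k$, so it equals $2b$ in $\Z^d$. Hence one of them is lexicographically greater than $b$, and the term has a factor $V_i$ with $i>j$.

Put $s_1=1/T$ and $s_{j+1}=2s_j^2$, so that $s_j=\frac12(2/T)^{2^{j-1}}$. If $0\leq V_i\leq s_i$ for all $i$, then the sum above lies between $V_j^2$ and $s_j^2+Ms_1s_{j+1}\leq s_{j+1}$. So the right-hand side of the equation maps this box to itself, and Brouwer's theorem gives a fixed point $V^*$ in it. This point satisfies $V^*_1=1/T$ and $V^*_{j+1}\geq(V^*_j)^2$, so $\theta>0$.
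\end{proof}

We enforce this nonconvex equation by asking for a primal and a dual solution with zero duality gap. Let $X$ and $Y$ be symmetric matrices of order $3M$, divided into arrays $X_{ij}$ and $Y_{ij}$ with $0\leq i,j\leq2$. With the abbreviations $V=E/T+\cA X_{12}$ and $W=\cB_1^*Y_{01}+\cB_2^*Y_{02}$, consider the system
\begin{align}
&X\succcurlyeq0,\qquad X_{00}=I,\qquad X_{01}=\cB_1V,\qquad X_{02}=\cB_2V,\label{eq:P}\\
&Y\succcurlyeq0,\qquad Y_{11}=Y_{22}=I,\qquad Y_{12}=-\cA^*W,\label{eq:D}\\
&\tr X_{11}+\tr X_{22}+\tr Y_{00}+2W(0,0)/T=0.\label{eq:G}
\end{align}

\begin{lemma}\label{lem:sdp}
The system \eqref{eq:P}--\eqref{eq:G} has a solution with entries of size $\Oh(1)$, and every solution has $V=V^*$.
\end{lemma}

\begin{proof}
If \eqref{eq:P} and \eqref{eq:D} hold, then the off-diagonal blocks contribute
\[
2\langle V,W\rangle-2\langle\cA X_{12},W\rangle=2W(0,0)/T
\]
to $\langle X,Y\rangle$. So $\langle X,Y\rangle$ equals the left-hand side of \eqref{eq:G}, which is a function of $X$ plus a function of $Y$.

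Let $P_i=\cB_iV^*$ and $P=(P_1\ P_2)$. For an array $Z$ to be chosen, put
\[
X^*=(I\ P)^\T(I\ P),\qquad K=\begin{pmatrix}-P\\I\end{pmatrix},\qquad
Y^*=K\begin{pmatrix}I&Z\\Z^\T&I\end{pmatrix}K^\T.
\]
Then $X^*Y^*=0$, and $X^*$ satisfies \eqref{eq:P} by Lemma~\ref{lem:fixed}. The last equation of \eqref{eq:D} reads
\[
Z=\cA^*\big(\cB_1^*(P_1+P_2Z^\T)+\cB_2^*(P_1Z+P_2)\big).
\]
On the ball $\|Z\|_F\leq1/2$, the right-hand side has norm at most $6/T\leq1/2$. So there is a solution $Z$ in this ball. The middle factor of $Y^*$ is then positive definite, and $(X^*,Y^*)$ solves the system.

For any solution $(X,Y)$, we have $\langle X,Y^*\rangle+\langle X^*,Y\rangle=\langle X,Y\rangle+\langle X^*,Y^*\rangle=0$. Hence $\langle X,Y^*\rangle=0$, and so $XK=0$. The first block row of this identity gives $X_{01}=P_1$, that is, $V=V^*$.
\end{proof}

\subsection{Swap equations}

Consider finitely many unknown vectors in a Euclidean space of unspecified dimension. A \emph{frame} is a family $A=(A_a)_{a\in G}$ of rational linear combinations of the unknowns. We write $[A,B]$ for the array with entries $\langle A_a,B_b\rangle$. A \emph{swap equation} has the form
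\[
[A,B]=\Gamma[A',B'].
\]
A solution of a system of swap equations is \emph{split} if, in each equation, the vectors of $A$ and $B$ are orthogonal to those of $A'$ and $B'$.

\begin{lemma}\label{lem:swap}
There is a system of $\Oh(1)$ swap equations in $\Oh(M)$ unknowns, two of which are named $u$ and $v$, with the following properties:
\begin{enumerate}
\item The coefficients are bounded by $T^{\Oh(1)}$ and have a common denominator $T^{\Oh(1)}$. Every unknown is itself an entry of some frame.
\item Every solution with $v=0$ has $u=0$.
\item There is a split solution with $|u|=1$ and $|v|^2=\theta$ in which all vectors have norm at most $T^{\Oh(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We divide the unknowns into groups. A group \emph{stores} the arrays $[A,B]$ for which the frames $A$ and $B$ involve only its own unknowns. We start with four groups: $3M$ vectors whose Gram matrix we call $X$, another $3M$ vectors whose Gram matrix we call $Y$, and the singletons $\{u\}$ and $\{v\}$. They store the arrays $X_{ij}$, $Y_{ij}$, $|u|^2E$ and $|v|^2E$. The following operations are available.
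\begin{itemize}
\item A group that stores $Z$ also stores $\Phi Z\Psi$.
\item To store $\Gamma Z$, we use a new group of $2M$ unknowns and one swap equation.
\item To require that two stored arrays be equal, we equate both of them to the swap of an array stored in a new group of $2M$ unknowns.
\item To store $Z+Z'$, we use a new group consisting of three frames $A,B,B'$ of unknowns and require $[A,B]=Z$ and $[A,B']=Z'$. The sum is $[A,B+B']$.
\end{itemize}
A new group can realize any prescribed arrays, by taking its first frame orthonormal. Each swap equation connects two different groups. So a solution is split if the groups lie in mutually orthogonal subspaces.

By Lemma~\ref{lem:simple}, $\Oh(1)$ operations suffice to impose the equations in \eqref{eq:P}--\eqref{eq:G}, with every constant term multiplied by $|u|^2$, and the equation $|v|^2E=V_rE$. We append $\Oh(1)$ trivial equations $[A,0]=\Gamma[0,0]$, so that every unknown is an entry of a frame. This gives Statement 1.

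A solution with $u\neq0$ can be scaled so that $|u|=1$. Then $|v|^2=\theta>0$ by Lemma~\ref{lem:sdp}, which proves Statement 2. Statement 3 follows by realizing $(X^*,Y^*)$ and the intermediate arrays, with one orthogonal summand for each group.
\end{proof}

\subsection{From swap equations to sums of squares}

\begin{proposition}\label{prop:many}
There is a constant $C_1$ such that, if $n\geq C_1kd$, then there is a $16\theta$-thin list in $n-4$ variables of height $T^{\Oh(1)}n^{\Oh(d)}$.
\end{proposition}

\begin{proof}
\emph{The forms.} For each equation $[A,B]=\Gamma[A',B']$ of Lemma~\ref{lem:swap} and each pair of signs $(\sigma,\rho)$, introduce a \emph{cell} of new variables $x_{i,j}$ and $\bar x_{i,j}$, where $1\leq i\leq d$ and $j\in\Z/2k\Z$. Write $x_{a'}=\prod_{i\leq d/2}x_{i,a_i}$ and $x_{a''}=\prod_{i>d/2}x_{i,a_i}$, and similarly for $\bar x$. In this cell, we represent the entries of the four frames by monomials:
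\[
A_a:\ x_{a'}x_{a''},\qquad B_b:\ \bar x_{b'}\bar x_{b''},\qquad A'_a:\ \bar x_{a'}x_{a''},\qquad B'_b:\ x_{b'}\bar x_{b''}.
\]
We call these squarefree monomials of degree $d$ \emph{marked}. They are chosen so that
\begin{equation}\label{eq:commute}
\text{the monomials of $A_a$ and $B_b$ have the same product as those of $A'_{(b',a'')}$ and $B'_{(a',b'')}$.}
\end{equation}
Each entry of each frame of an equation now has four monomials $\mu^{\sigma\rho}$, one in each cell. Let $\hat\mu$ be their average. For each unknown $w$, choose an entry equal to $w$, and denote its average by $\hat w$.

Add variables $x_0,z_1,\dots,z_d$, and let $x$ denote the cell variables together with $x_0$. There are $\Oh(kd)$ variables in all. For a positive integer $\kappa$ chosen below, our list consists of the following forms, with denominators cleared in (b) and (d):
\begin{enumerate}
\item[(a)] $\mu^{\sigma+}-\mu^{\sigma-}$ for the entries of $A$ and $A'$, and $\mu^{+\rho}-\mu^{-\rho}$ for the entries of $B$ and $B'$;
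\item[(b)] $\hat\mu-\sum_wc_w\hat w$ for each entry $\sum_wc_ww$;
\item[(c)] $4\hat v$;
\item[(d)] $z_1\cdots z_d-\hat u$;
\item[(e)] the products of each $\kappa z_i^2-|x|^2$ with the monomials of degree $d-2$ in $(x,z)$.
\end{enumerate}

\emph{Proof of (T1).} Let $L$ be positive and zero on the squares of these forms. It induces the inner product $L(pq)$ on the forms of degree $d$ modulo null vectors. By (a), the inner product of the averages for $A_a$ and $B_b$ is the average, over the four cells, of the inner products within a cell. The same holds for $A'$ and $B'$. By \eqref{eq:commute} and (b), the vectors $\hat w$ therefore solve the swap equations. We have $\hat v=0$ by (c), so $\hat u=0$ by Lemma~\ref{lem:swap}. Now (d) and (e) give
\[
L\big((|x|^2+|z|^2)^d\big)=(\kappa+d)^dL(z_1^2\cdots z_d^2)=0,
\]
and so $L=0$.

\emph{Proof of (T2).} Take the split solution of Lemma~\ref{lem:swap}. Let $H=T^{\Oh(1)}$ bound the eigenvalues of the Gram matrices of all frames, with $H\geq1$. For each of the four frames $F$ of each equation, choose vectors $J_a$ with Gram matrix $HI-[F,F]$ in a new orthogonal summand. Define a linear map $\iota$ on the forms of degree $d$ in $x$ as follows. It sends the monomial $\mu^{\sigma\rho}$ of the entry $F_a$ to $F_a+\sigma J_a$ if $F$ is $A$ or $A'$, and to $F_a+\rho J_a$ if $F$ is $B$ or $B'$. It sends unmarked monomials to zero. Then $\iota$ annihilates the forms (a) and (b), and $\iota\hat w=w$. Within one cell, the monomials of one frame are sent to pairwise orthogonal vectors of squared norm $H$.

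We claim that, for a monomial of degree $2d$, the number $\langle\iota\mu,\iota\mu'\rangle$ is the same for all its factorizations $\mu\mu'$ in which $\mu$ is marked. We may assume that the number is nonzero for one factorization. Then both factors are marked, and since the solution is split, there are three cases.
\begin{itemize}
\item The factors belong to different cells. Then they are the only marked divisors of the product.
\item The factors are equal. Then $\mu$ is the only marked divisor.
\item The factors belong to the same cell, and to the frames $A,B$ or to the frames $A',B'$. Then there are exactly four marked divisors. They form the two factorizations in \eqref{eq:commute}, which give the same number by the swap equation.
\end{itemize}
This proves the claim. Let $L_1$ take this common value on each monomial that has a marked divisor, and the value zero on the others. For a form $p$ of degree $d$, let $p^\circ$ be its unmarked part. Then
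\[
L_1(p^2)=|\iota p|^2+L_1\big((p^\circ)^2\big)\geq|\iota p|^2-HN\|p^\circ\|_2^2.
\]

To make up for the last term, put $L_0(p)=\sum_S\mathbb E\,p(\gamma_S)$. Here $S$ runs over the sets of at most $d$ variables from $x$ that are not the support of a marked monomial, and $\gamma_S$ is a standard Gaussian vector supported on $S$. Marked monomials vanish at every $\gamma_S$, while the support of every unmarked monomial of degree $d$ is one of the sets $S$. Expanding in Hermite polynomials and keeping only the terms of degree $d$ gives $L_0(p^2)\geq\|p^\circ\|_2^2$.

Choose an integer $Q=T^{\Oh(1)}n^{\Oh(d)}$ that exceeds $2HN$, $|L_1(|x|^{2d})|$ and $L_0(|x|^{2d})$. Set $\kappa=2Q^2$, which gives the stated height. Choose $\lambda$ so that $L_2=L_1+\lambda L_0$ satisfies $L_2(|x|^{2d})=\kappa^d$. Then $\lambda\geq Q\kappa^{d-1}$, and
\begin{equation}\label{eq:L2}
L_2(p^2)\geq|\iota p|^2+\tfrac{\lambda}{2}\|p^\circ\|_2^2,\qquad\text{with equality if }p^\circ=0.
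\end{equation}

Modulo the relations $z_i^2=|x|^2/\kappa$, every form can be written uniquely as $\sum_Iz_Ip_I(x)$, where $I$ runs over the subsets of $[d]=\{1,\dots,d\}$ and $z_I=\prod_{i\in I}z_i$. On forms of degree $2d$, let $L$ take the value $L_2(p_\emptyset)+\langle u,\iota p_{[d]}\rangle$. For a form $p\equiv\sum_Iz_Ip_I$ of degree $d$, we obtain
\[
L(p^2)=\sum_I\Big(\kappa^{-|I|}L_2\big(|x|^{2|I|}p_I^2\big)+\big\langle u,\iota(p_I\,p_{[d]\setminus I})\big\rangle\Big).
\]
Here $p_{[d]}$ is a scalar. By \eqref{eq:L2}, the terms with $I=\emptyset$ and $I=[d]$ add up to at least $|\iota p_\emptyset+p_{[d]}u|^2$, with equality if $p_\emptyset^\circ=0$. For every other $I$, the form $x_0^{|I|}p_I$ has no marked monomials, so the first summand is at least $\kappa^{1-d}\frac\lambda2\|p_I\|_2^2\geq HN\|p_I\|_2^2$. The second summand has absolute value at most $\sqrt H\,N\|p_I\|_2\|p_{[d]\setminus I}\|_2$. Hence these terms have a nonnegative sum, and $L$ is positive.

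The same formula shows that $L$ vanishes on the squares of the forms (a), (b), (d) and (e), and takes the value $16\theta$ on the square of (c). Finally, $L((|x|^2+|z|^2)^d)\geq\kappa^d\geq1$. It remains to add unused variables until there are $n-4$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:many}
There are absolute constants $c,C>0$ such that, if $d\geq2$, $n\geq Cd$ and $\tau\geq C(d\log n+\log R)$, then
\[
\tau\,2^{(cn/d)^{2d}}\;\leq\;\beta(\Sigma,\tau)\;\leq\;\tau\,2^{(Cn/d)^{2d}}.
\]
In particular, for every fixed $d\geq2$, $\log(\beta(\Sigma,\tau)/\tau)$ has the same order as the number of coefficients $U$.
\end{theorem}

\begin{proof}
The upper bound follows from Lemma~\ref{lem:upper} and $N\leq(6n/d)^d$.

For the lower bound, take $k=\lfloor n/(C_1d)\rfloor$ and $T=2^{\lfloor\tau/C_2\rfloor}$. If $C_2$ and then $C$ are large enough, we have $T\geq4M$, and the list of Proposition~\ref{prop:many} has height at most $2^{\tau-1}$. By Lemma~\ref{lem:fixed}, $\log(1/(16\theta))$ is at least a positive constant times $\tau2^r$. Corollary~\ref{cor:transfer} gives
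\[
\log\big(1+\beta(\Sigma,\tau)/\tau\big)\geq r-\Oh(\log U)=k^{2d}-\Oh(d\log k).
\]
For large $C$, the integer $k$ is large, and the right-hand side exceeds $1+k^{2d}/2$.
\end{proof}

\section{Bounds for polynomials of large degree}\label{sec:high}

The preceding construction needs many more variables than the degree. For large degrees we use one small semidefinite block for each squaring, and realize the blocks on a long chain of rational curves.

In this section, $n$ and $d$ are at least a large constant, and $T\geq2$ is an integer. We put
\[
n_0=n-C_0,\qquad k=\Big\lfloor\frac{d-3}2\Big\rfloor,\qquad r=\Big\lfloor\frac1{k+1}\binom{n_0+k}{k}\Big\rfloor,
\]
where $C_0$ is a constant fixed in Section~\ref{sec:curve}. For $1\leq a\leq b$, the number $\log\binom{a+b}{a}$ has order $a\log(1+b/a)$. Also $(k+1)^2\leq\binom{n_0+k}{k}$ for $n_0\geq3$. Hence
\begin{equation}\label{eq:r}
r\geq U^{c}\quad\text{for an absolute constant }c>0.
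\end{equation}

\subsection{A chain of rank-one matrices}

Consider matrices $W_j=\left(\begin{smallmatrix}a_j&b_j\\b_j&c_j\end{smallmatrix}\right)$ for $1\leq j\leq r$, subject to
\begin{equation}\label{eq:chain}
Tb_1=a_1,\qquad a_j=a_{j-1},\qquad b_j=c_{j-1}\qquad(2\leq j\leq r).
\end{equation}
We encode this system on a finite set of \emph{nodes}, divided into $r$ groups of at most eight. Group $j$ has four \emph{main} nodes $(j,0),\dots,(j,3)$. It also has two \emph{auxiliary} nodes $\rho',\rho''$ for each equation $\rho$ of \eqref{eq:chain} whose left-hand side has index $j$. Let $e_\alpha$ denote the unit vector of the node $\alpha$.

An \emph{edge} $\gamma$ is a pair $\{(j,i),(j,i')\}$ of distinct main nodes of one group. Put
\[
\omega_\gamma=(1,i)\,W_j\,(1,i')^\T=a_j+(i+i')b_j+ii'c_j.
\]
These numbers determine $W_j$. So each equation $\rho$ can be written as $\sum_\gamma n_{\rho\gamma}\omega_\gamma=0$, with integers $n_{\rho\gamma}=\Oh(T)$, using only the edges of the groups whose matrices appear in $\rho$. Each edge occurs in at most four equations. For each edge $\gamma=\{\alpha,\alpha'\}$ and each choice of signs $\sigma_\rho$, form the vector
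\[
\mathbf c=e_\alpha+e_{\alpha'}+\sum_{\rho:\,n_{\rho\gamma}\neq0}\sigma_\rho\,(e_{\rho'}+n_{\rho\gamma}e_{\rho''}).
\]
We index these vectors by $\ell$, and say that $\ell$ has \emph{level} $j$ if its edge is in group $j$. Each level has at most $96$ vectors. A vector $\mathbf c_\ell$ of level $j$ is supported on at least two and at most ten nodes, all in groups $j$ and $j+1$.

Let $K_0$ be the space of vectors $\xi$ with $\sum_i\xi_{(j,i)}=\sum_ii\,\xi_{(j,i)}=0$ for all $j$. Arbitrary values on the support of one $\mathbf c_\ell$ extend to a vector in $K_0$, since this support contains only two main nodes. Let $\xi^*=e_{(r,1)}-e_{(r,0)}$.

\begin{lemma}\label{lem:stress}
Consider the matrices $\Omega=\operatorname{diag}(\mu)+\sum_\ell\lambda_\ell\mathbf c_\ell\mathbf c_\ell^\T$ with $\mu$ real and $\lambda\geq0$ that satisfy $\Omega\succcurlyeq0$ and $\Omega K_0=0$. Then the following hold:
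\begin{enumerate}
\item If $\Omega\xi^*=0$, then $\lambda=0$ and $\mu=0$.
\item One of these matrices has $\xi^{*\T}\Omega\xi^*=T^{-2^r}$ and $\mathbf 1^\T\Omega\mathbf 1\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The rows of $\Omega$ at auxiliary nodes vanish, because $\Omega K_0=0$. Its entries between main nodes of different groups vanish by construction. So $\Omega$ is block diagonal, and its block in group $j$ has the entries $(1,i)W_j(1,i')^\T$ for some $W_j\succcurlyeq0$. The entry $\omega_\gamma$ is the sum of the $\lambda_\ell$ that belong to $\gamma$. The entry at $(\rho',\rho'')$ is therefore $\sum_\gamma n_{\rho\gamma}\omega_\gamma$, and since it vanishes, \eqref{eq:chain} holds.

Now $\Omega\xi^*=0$ gives $c_r=0$. As $c_j=0$ implies $b_j=0$, all $b_j$ and $c_j$ vanish, and then so do all $a_j$. Hence $\Omega=0$, which gives $\lambda=0$ and then $\mu=0$.

2. Take $a_j=1$, $b_j=T^{-2^{j-1}}$ and $c_j=b_j^2$. Divide each $\omega_\gamma>0$ equally among the choices of signs. In $\sum_\ell\lambda_\ell\mathbf c_\ell\mathbf c_\ell^\T$, the entries at $(\rho',\rho'')$ vanish by \eqref{eq:chain}, and the other off-diagonal entries in auxiliary rows cancel by symmetry. Choose $\mu$ so that $\Omega$ is the block diagonal matrix determined by the $W_j$.
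\end{proof}

\subsection{A union of rational curves}\label{sec:curve}

We use the theorem of Hartshorne and Hirschowitz \cite{HH}: if $n_0\geq3$ and $r(k+1)\leq\binom{n_0+k}{k}$, then a form of degree $k$ can have arbitrarily prescribed restrictions to at most $r$ general lines in $\PP^{n_0}$.

Choose $P_1,\dots,P_{r+1}\in\Z^{n_0+1}$, and let $\Pi_j$ be the line through $P_j$ and $P_{j+1}$. Given $j$ and a parity, consider $\Pi_j$ together with the lines $\Pi_{j'}$ such that $j'$ has that parity and $|j'-j|\geq2$. These lines are defined by disjoint pairs of points, so the theorem applies to them when the points are general. We require its conclusion for all $2r$ such families. This is implied by the nonvanishing of a product of $2r$ minors, which is a nonzero polynomial of degree $U^{\Oh(1)}$ in the $P_j$. So we can take the coordinates of the $P_j$ to be of size $U^{\Oh(1)}$. Multiplying forms for the two parities gives:
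\begin{equation}\label{eq:lines}
\text{every form of degree $2k$ on $\Pi_j$ extends to one that vanishes on all $\Pi_{j'}$ with $|j'-j|\geq2$.}
\end{equation}

Give the nodes $\alpha$ of each group distinct parameters $s_\alpha$, from $\{1,\dots,8\}$ in even groups and from $\{9,\dots,16\}$ in odd groups. Let $\varphi_j(s)=\prod(s-s')^2$, where $s'$ runs over the eight values reserved for the parity opposite to that of $j$. Let $\pi_\ell(s)=\prod(s-s_\alpha)$, where $\alpha$ runs over the support of $\mathbf c_\ell$. Color the indices $\ell$ with $192$ colors, so that distinct indices at equal or adjacent levels have different colors.

For $\ell$ of level $j$, define a rational curve of degree $16$ by three sets of homogeneous coordinates:
\begin{itemize}
\item the coordinates $x=(1,s,\dots,s^{16})$;
\item the coordinates $y=\varphi_j(s)P_j+\varphi_{j+1}(s)P_{j+1}$;
\item fifteen coordinates for each color. Those of the color of $\ell$ are the polynomials $s^i\pi_\ell(s)$ of degree at most $16$, padded with zeros, and all others are zero.
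\end{itemize}
With $C_0=2902$, there are $n-4$ coordinates in all. Identify a node $\alpha$ of group $j$ with the vector $(x(s_\alpha),\varphi_j(s_\alpha)P_j,0)$. If $\alpha$ is in the support of $\mathbf c_\ell$, then curve $\ell$ passes through this vector at $s=s_\alpha$.

Let $\R[s]_a$ denote the univariate polynomials of degree at most $a$. A form $p$ of degree $t$ restricts to a tuple of polynomials $p_\ell\in\R[s]_{16t}$ that agree at shared nodes. Let $\cT_t$ be the space of all such tuples, and let $\xi(p)$ be the vector of values of $p$ at the nodes.

\begin{lemma}\label{lem:curve}
The following hold:
\begin{enumerate}
\item For $t\geq d-1$, every tuple in $\cT_t$ is the restriction of a form of degree $t$.
\item Every form of degree $2d$ that vanishes on the curves is in the ideal generated by the forms of degree $d$ that vanish on them.
\end{enumerate}
\end{lemma}

\begin{proof}
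1. Note that $t\geq2k+2$. Let $\alpha$ be a node of group $j$. Take a form in $y$ from \eqref{eq:lines} that is nonzero at $P_j$, and multiply it by a form in $x$ that vanishes at all parameters in $\{1,\dots,16\}$ except $s_\alpha$. The product vanishes at all nodes but $\alpha$. So the values at the nodes can be prescribed.

It remains to obtain the tuples in which one component $p_\ell$ is a multiple of $\pi_\ell$ and the others are zero. Let $\ell$ have level $j$. Multiply a form from \eqref{eq:lines}, a coordinate of the color of $\ell$, and a form of degree $t-2k-1$ in $x$. The product vanishes on every other curve. The polynomials $\varphi_j$ and $\varphi_{j+1}$ are coprime of degree $16$, so $\varphi_j\R[s]_a+\varphi_{j+1}\R[s]_a=\R[s]_{a+16}$ for $a\geq15$. Applying this $2k$ times shows that, on curve $\ell$, the products span all multiples of $\pi_\ell$ in $\R[s]_{16t}$.

2. Let $X$ be the reduced union of the complex projective curves. Its structure sheaf is contained in the sheaf of tuples of functions that agree at the nodes. By Statement 1, the two sheaves have the same sections in all large twists, so they are equal. Thus there is an exact sequence
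\[
0\longrightarrow\bigoplus_\ell\Oh_{\PP^1}(16t-\deg\pi_\ell)\longrightarrow\Oh_X(t)\longrightarrow\bigoplus_\alpha\mathbb C\longrightarrow0.
\]
It gives $H^1(\Oh_X(d-2))=0$, and Statement 1 gives $H^1(\mathcal I_X(d-1))=0$. So the ideal sheaf $\mathcal I_X$ is $d$-regular. By the Castelnuovo--Mumford theorem \cite[Lecture 14]{Mum}, its sections of degree $d$ generate its sections of every higher degree.
\end{proof}

\subsection{Positive functionals on the curves}

The next lemma realizes the rank-one matrix $\mathbf c_\ell\mathbf c_\ell^\T$ on curve $\ell$. Put $D=16d$. For $p\in\R[s]_D$, write $\mathbf c_\ell\cdot p=\sum_\alpha(\mathbf c_\ell)_\alpha\,p(s_\alpha)$.

\begin{lemma}\label{lem:line}
For each $\ell$ there are a functional $L_\ell$ on $\R[s]_{2D}$ and a subspace $K_\ell\subset\R[s]_D$, defined by rational data of bit size $d^{\Oh(1)}\log T$, with the following properties:
\begin{enumerate}
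\item For $p\in\R[s]_D$ and $q\in K_\ell$, we have $L_\ell(p^2)\geq(\mathbf c_\ell\cdot p)^2$ and $L_\ell(qp)=(\mathbf c_\ell\cdot q)(\mathbf c_\ell\cdot p)$. Moreover, $L_\ell(\pi_\ell^2)>0$.
\item Any values at the roots of $\pi_\ell$ are taken by exactly one element of $K_\ell$.
\item A functional on the multiples of $\pi_\ell$ in $\R[s]_{2D}$ is proportional to $L_\ell$ if it vanishes on $qp$ for all $q\in K_\ell$ and all multiples $p\in\R[s]_D$ of $\pi_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $\ell$ from $\pi_\ell$ and $\mathbf c_\ell$, and put $\kappa=\deg\pi\in[2,10]$. Let $\chi_0$ be the polynomial of degree less than $\kappa$ with $\chi_0(s_\alpha)=1/(\mathbf c_\alpha\pi'(s_\alpha))$ at the roots of $\pi$. Put
\[
\chi=\chi_0+Q\,\pi\prod_{i=1}^{D+2-2\kappa}(s+i).
\]
The polynomial multiplying $Q$ is monic with simple integer roots, so its absolute value at half-integers is at least $1/4$. Hence, for a suitable integer $Q=d^{\Oh(1)}$, the polynomial $\chi$ changes sign near each of these roots. So $\chi$ has $D+2-\kappa$ simple real roots $z$, none of which is a root of $\pi$. Put $g_z=1/(\pi(z)\chi'(z))$. Lagrange interpolation at the $D+2$ roots of $\pi\chi$ gives
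\begin{equation}\label{eq:CB}
\mathbf c\cdot p+\sum_zg_zp(z)=0\qquad(p\in\R[s]_D).
\end{equation}
Define $L_\ell(p)=(D+2-\kappa)\sum_zg_z^2p(z)$. Let $K_\ell$ consist of the $q\in\R[s]_D$ for which $g_zq(z)$ does not depend on $z$. Equivalently, $q$ is congruent modulo $\chi$ to a constant multiple of $\pi\chi'$. This is a rational condition of the stated size.

1. This follows from \eqref{eq:CB} and the Cauchy--Schwarz inequality.

2. The space $K_\ell$ is spanned by $\chi\R[s]_{\kappa-2}$ and the remainder $q_0$ of $\pi\chi'$ modulo $\chi$, so it has dimension $\kappa$. If $q\in K_\ell$ vanishes at the roots of $\pi$, then by \eqref{eq:CB} it also vanishes at every $z$, so $q=0$.

3. Taking $q\in\chi\R[s]_{\kappa-2}$ shows that the functional vanishes on all multiples of $\pi\chi$. So it has the form $p\mapsto\sum_za_zp(z)$. Taking $q=q_0$ gives $\sum_z(a_z/g_z)p(z)=0$ for all $p\in\pi\R[s]_{D-\kappa}$. The values of these polynomials at the $D+2-\kappa$ points $z$ satisfy only one linear relation up to scaling, namely \eqref{eq:CB}. Hence $a_z$ is proportional to $g_z^2$.
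\end{proof}

\begin{proposition}\label{prop:high}
There is a $\delta$-thin list in $n-4$ variables, of height at most $T^{U^{\Oh(1)}}$, with $\log(1/\delta)\geq(2^r-U^{\Oh(1)})\log T$.
\end{proposition}

\begin{proof}
Call a form $q$ of degree $d$ \emph{tight} if $q_\ell\in K_\ell$ for all $\ell$. By Lemmas~\ref{lem:curve} and~\ref{lem:line}, every vector of node values is attained by a tight form. Let $K$ be the space of tight forms with $\xi(q)\in K_0$, and let $q^*$ be a tight form with $\xi(q^*)=\xi^*$. The list consists of an integer basis of $K$ and an integer multiple of $q^*$. They solve linear systems of bit size $U^{\Oh(1)}\log T$. By Cramer's rule, we can choose them so that the height and the multiplier of $q^*$ are at most $T^{U^{\Oh(1)}}$.

To prove (T1), let $L$ be positive and zero on the squares of these forms. The space $K$ contains all forms of degree $d$ that vanish on the curves. So by Lemma~\ref{lem:curve}, $L$ is a functional on $\cT_{2d}$. The restriction map $K\to K_\ell$ is onto, because values on the support of $\mathbf c_\ell$ extend to $K_0$. By Statement 3 of Lemma~\ref{lem:line}, $L$ equals some $\lambda_\ell L_\ell$ on the tuples that vanish at the nodes and off curve $\ell$. Applying $L$ to the square of the tuple whose only nonzero component is $\pi_\ell$ shows that $\lambda_\ell\geq0$. The difference $L-\sum_\ell\lambda_\ell L_\ell$ vanishes on all tuples that vanish at the nodes. Therefore
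\begin{equation}\label{eq:Lform}
L(p)=\sum_\ell\lambda_\ell L_\ell(p_\ell)+\sum_\alpha\mu_\alpha\,\xi(p)_\alpha
\end{equation}
for some real vector $\mu$.

Let $\Omega=\operatorname{diag}(\mu)+\sum_\ell\lambda_\ell\mathbf c_\ell\mathbf c_\ell^\T$. For tight $q$ and arbitrary $p$, Statement 1 of Lemma~\ref{lem:line} gives $L(qp)=\xi(q)^\T\Omega\,\xi(p)$. So $\Omega\succcurlyeq0$, $\Omega K_0=0$ and $\Omega\xi^*=0$. By Lemma~\ref{lem:stress}, $L=0$.

To prove (T2), define $L$ by \eqref{eq:Lform}, with $\lambda$ and $\mu$ from Statement 2 of Lemma~\ref{lem:stress}. Then $L(p^2)\geq\xi(p)^\T\Omega\,\xi(p)\geq0$, and the first inequality is an equality for tight $p$. So $L$ is positive, it vanishes on the squares of the elements of $K$, and $L((q^*)^2)=T^{-2^r}$. The first coordinate $x_0$ equals $1$ at every node, so $L(x_0^{2d})\geq\mathbf 1^\T\Omega\mathbf 1\geq1$. This implies the normalization in (T2).
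\end{proof}

\begin{theorem}\label{thm:high}
There are absolute constants $C_0$ and $C$ such that, if $n,d\geq C$ and $\tau\geq U^C+C\log R$, then
\[
\frac1d\binom{n-C_0+k}{k}\;\leq\;\log\frac{\beta(\Sigma,\tau)}{\tau}\;\leq\;C\,U\log U,\qquad k=\Big\lfloor\frac{d-3}{2}\Big\rfloor.
\]
In particular, for fixed $n\geq C$ and $d\to\infty$, we have $\log(\beta(\Sigma,\tau)/\tau)=d^{\,n\pm\Oh(1)}$.
\end{theorem}

\begin{proof}
The upper bound is in Lemma~\ref{lem:upper}. For the lower bound, apply Proposition~\ref{prop:high} with $\log T=\lfloor\tau/U^{C_3}\rfloor$, where $C_3$ is large enough to make the height at most $2^{\tau-1}$. By \eqref{eq:r}, $\log(1/\delta)\geq2^{r-1}\log T$. Corollary~\ref{cor:transfer} then gives $\log(\beta(\Sigma,\tau)/\tau)\geq r-\Oh(\log U)$. By \eqref{eq:r} again, this is at least $(r+1)/2$, and the claim follows from $d\geq2(k+1)$.
\end{proof}

\section{Discussion}

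\paragraph{Doubly exponential growth.}
Theorems~\ref{thm:many} and~\ref{thm:high}, together with \eqref{eq:r}, show that $\log\log(\beta/\tau)$ has order $\log U$ for all $d\geq2$, all $n$ above an absolute constant, and $\tau\geq U^C+C\log R$. So the bound $\tau d^{d^{\Oh(n)}}$ of \cite{MS} has the right form, and no bound of the form $\tau d^{\Oh(n)}$ holds. An algorithm that writes one of the three types of certificates in binary needs exponential time in the dense input size, already for quartics with $\tau=\Theta(\log n)$, where the output can have $2^{\Omega(n^4)}$ bits and the input has $\Oh(n^4\log n)$. In contrast, weak membership in the SOS cone is decidable in polynomial time \cite{GMV}.

\paragraph{The minimum value is not the cause.}
By \cite[Theorem 1]{JPT}, the minimum of our polynomials on the unit ball is at least $2^{-\tau d^{\Oh(n)}}$. In both asymptotic regimes this is far larger than their distance from the boundary of $\Sigma$. The two quantities are comparable for univariate polynomials on an interval, as used in \cite{DP24}, but in several variables one cannot be substituted for the other.

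\paragraph{What remains open.}
For fixed $n$, our bounds on $\log(\beta/\tau)$ differ by a factor $d^{\Oh(1)}$, and we have no lower bound for small $n$, such as $n=2$. The lower bounds concern certificates in the given cone $\Sigma$ with numbers written in binary. They do not exclude shorter certificates that use denominators or a higher degree, or that describe their numbers by arithmetic circuits.

\end{document}
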